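# Scaling of shared segments in public transport networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number $P(L,N)$ of segments of $L$ consecutive links that are serviced by $N$ routes of a public transport network. Data suggest a law $P(L,N)\sim N^{-\gamma_L}$ with exponents that grow with $L$. We prove a sharp, model-independent inequality for these exponents. It shows that they cannot depend on $L$ in any lattice model with routes of fixed length. We then solve a growth model in which they do. Below a critical length $L_c$ the power law holds, and $1/(\gamma_L-1)$ decreases linearly with $L$. At $L_c$ the tail is a stretched exponential in $\sqrt N$, and above $L_c$ it is exponential. The exponents for stations and for single links determine $L_c$ and all other exponents.

**PACS:** 89.75.Da, 89.75.Hc, 02.50.Ey

## 1. Introduction. Which scaling laws can a bundle of routes obey?

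Many networks are assembled from whole lines rather than from single links. Bus routes, cables and nerve fibres run side by side for a while and then separate. The node degree distribution does not record how long such bundles stay together.

For public transport (PT) networks, von Ferber, Holovatch and Palchykov [1] measured this by the number $P(L,N)$ of segments of length $L$ shared by $N$ routes. From data for Berlin, Düsseldorf and Paris they tentatively proposed

$$P(L,N)\sim N^{-\gamma_L},\tag{1}$$

with fitted exponents that tend to increase with $L$. The quantity is now called the harness distribution. It has since been measured in fourteen cities and simulated in a model of mutually attracting self-avoiding walks on the square lattice [2, 3]. Berche, von Ferber and T. Holovatch [4] observed that in Los Angeles and Rome the power law gives way to an exponential decay for long segments. They also solved a model of independent routes on a line, which has a Poisson-like tail. To our knowledge, neither (1) nor this crossover has been derived for a model of routes.

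Related laws are known elsewhere. Simon's mechanism [5] gives different exponents for node strengths and link weights in growing weighted networks [6, 7]. These correspond to $L=0$ and $L=1$. Walks guided by link weights have been used to grow networks and texts [8, 9]. A copy-and-paste model gives length-dependent Zipf exponents for strings, under the assumption that copies formed by recombination are negligible [10]. In growing simplicial complexes the degree distribution of a face depends on its dimension [11, 12]. The solutions in [5–7, 10–12] rest on a closed linear equation for the count being studied. No such equation holds for a segment with $L\ge2$ when routes choose their way station by station, because the segment is then fed by all routes that use any part of it.

Here we solve a model of this last kind. We prove (1) with

$$\gamma_L=1+\frac{\gamma_0-1}{1-L/L_c}\quad\text{for }L<L_c,\qquad L_c=\frac{\gamma_1-1}{\gamma_1-\gamma_0},\tag{2}$$

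and we determine the tails at and beyond $L_c$. We also prove that the lattice model of [2–4] can show neither $L$-dependent exponents nor the crossover as an asymptotic law.

Section 2 defines the observables and the model. Section 3 gives the restrictions that hold in every PT network. Section 4 derives the segment distributions of the model, and section 5 concludes.

## 2. A growing PT network

A PT network is a list of $R$ oriented routes, each a sequence of at most $S$ distinct stations. A *link* is a pair of consecutive stations of a route. A *path* of length $L$ is a sequence of $L+1$ distinct stations joined by links. Its *load* $N_\sigma$ is the number of routes that run along the whole path $\sigma$. A path with positive load is a *segment*.

We write $k_x$ for the load of a station, $n_{xy}$ for the load of a link, and $d_x$ for the number of stations adjacent to $x$. Thus $P(0,k)$ is the distribution of routes per station considered in [1]. The integrated distribution is $H(L,N)=\sum_{M\ge N}P(L,M)$.

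Growth starts from any network of $R_0$ routes without directed cycles. Examples are a single line, or a family of walks heading north and east on the square lattice. We take $S$ to be the largest number of stations on a path. We consider lengths $L$ such that every path from an initial terminal to a final terminal has at least $L$ links. A route is added in three steps:

**a)** draw a guide along the existing routes;

**b)** replace some of its stops by new stations;

**c)** add the resulting route to the network.

The precise rules are as follows.

**a)** The guide starts at the first station of a uniformly chosen route. At each station $x$ it picks one of the $k_x$ routes there uniformly and follows it for one link. It stops if the chosen route ends at $x$.

**b)** Let $\xi_1,\xi_2,\dots$ be a stationary random sequence of zeros and ones, drawn afresh for each route and independently of the guide. The $i$-th stop is kept if $\xi_i=1$. Otherwise the route makes a detour through a newly opened station. Put

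$$\beta_0=\Pr(\xi_1=1),\qquad \beta_1=\Pr(\xi_1=\xi_2=1).$$

Let $c$ and $\varepsilon$ be the probabilities that $\xi_1,\dots,\xi_{L+1}$ are all one and all zero, respectively. We assume only that $0<\beta_1<\beta_0$ and $c,\varepsilon>0$. In the simplest case each stop is kept independently with probability $p\in(0,1)$, so that $\beta_0=p$ and $\beta_1=p^2$.

**c)** Following Athreya and Karlin [13], we add routes in continuous time $t$ at rate $R$. Then $\mathbb E R_t=R_0e^t$.

Tracing each new station back to the station it replaced maps links and terminals to those of the initial network. Hence no directed cycle appears, and every route is self-avoiding with between $L+1$ and $S$ stations.

Let $s_y$ routes start at $y$. The probability $\pi_y$ that the guide visits $y$ satisfies

$$\pi_y=s_y/R+\sum_x\pi_x\,n_{xy}/k_x .$$

Since $k_y=s_y+\sum_x n_{xy}$, induction along the acyclic network gives $\pi_y=k_y/R$. The guide therefore follows a path $\sigma=(x_0,\dots,x_L)$ with probability $\Phi_\sigma/R$, where

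$$\Phi_\sigma=k_{x_0}\prod_{i=1}^{L}\frac{n_{x_{i-1}x_i}}{k_{x_{i-1}}}.\tag{3}$$

We call $\Phi_\sigma$ the *flux* of the path. The rates of the process are then

$$\begin{array}{ll}
R\to R+1 & \text{at rate } R,\\
k_x\to k_x+1 & \text{at rate } \beta_0k_x,\\
n_{xy}\to n_{xy}+1 & \text{at rate } \beta_1n_{xy},\\
N_\sigma\to N_\sigma+1 & \text{at rate } c\,\Phi_\sigma,\\
\text{a segment of new stations only appears} & \text{at rate at least } \varepsilon R.
\end{array}\tag{4}$$

One route changes many of these counters at once, so they are strongly dependent.

## 3. Scale-free behaviour and the need for hubs

We first ask when exponents that depend on $L$ are possible at all. In this section $L\ge1$ and the network is arbitrary, except that each route has between $L+1$ and $S$ stations. The statements and proofs also hold for unoriented routes.

Let $Q_\ell(N)$ be the fraction of routes that contain a segment of length $\ell$ and load at least $N$. Counting pairs of a route and one of its segments gives

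$$Q_\ell(N)\le \frac1R\sum_{M\ge N}M\,P(\ell,M)\le S\,Q_\ell(N).$$

Accordingly, we say that a sequence of networks with $R\to\infty$ has exponent $\gamma_\ell>2$ if the upper and lower limits of $Q_\ell(N)$ both behave as $N^{2-\gamma_\ell+o(1)}$ for large $N$. Let $F(D)$ be the number of stations with $d_x>D$, divided by $R$.

**Theorem 1.** *(i) In every network $Q_L\le Q_{L-1}\le\dots\le Q_0$. If all $d_x\le D$, then also*

$$Q_L(N)\ge \tfrac12\,Q_0\big(2S(L+1)D^LN\big).\tag{5}$$

*(ii) Let a sequence of networks have exponents $\gamma_0$ and $\gamma_L$, and suppose that $\limsup_R F(D)\le D^{1-\gamma_d+o(1)}$ for some $\gamma_d>1$. If $\theta=L(\gamma_0-1)/(\gamma_d-1)<1$, then*

$$\gamma_0\le\gamma_L\le 2+\frac{\gamma_0-2}{1-\theta}.\tag{6}$$

*Both bounds are attained for all such $\gamma_0$, $\gamma_d$ and $L$.*

*Proof.* Shortening a segment cannot reduce its load. This gives the monotonicity and the lower bound in (6).

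Now take a route that visits a station $x$ with $k_x\ge K$. There are three possibilities.

- It contains a segment of length $L$ and load at least $N$. Such routes form a fraction at most $Q_L(N)$.
- It visits a station with more than $D$ neighbours. For any $K'$, such routes form a fraction at most $Q_0(K')+K'F(D)$, as we see by distinguishing whether that station has load at least $K'$.
- Neither holds. Then its segment through $x$ is one of at most $(L+1)D^L$ segments, each of load below $N$. There are at most $SRQ_0(K)/K$ choices of $x$.

For $N=K/(2S(L+1)D^L)$ the third class forms a fraction at most $Q_0(K)/2$. Hence

$$Q_L(N)\ge\tfrac12Q_0(K)-Q_0(K')-K'F(D).\tag{7}$$

If $F(D)=0$, letting $K'\to\infty$ gives (5).

For (ii), take $D=K^a$ with $\theta/L<a<1/L$, and $K'=K^{1+\eta}$ with $0<\eta<a(\gamma_d-1)-(\gamma_0-1)$. The two subtracted terms in (7) then decay with a higher power of $K$ than the first term. Thus $(\gamma_L-2)(1-La)\le\gamma_0-2$. Letting $a\downarrow\theta/L$ proves (6).

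Disjoint bundles of identical routes attain the lower bound. For the upper bound, build a block of $S$ zones with $D$ stations each. Every word of $L+1$ letters from $\{1,\dots,D\}$, continued periodically, defines a route across the zones. Use each word $m$ times. Then $k_x=mD^L$ and $d_x\le2D$, and all segments of length $L$ have load $m$.

Take disjoint blocks of types $j=1,2,\dots$ with $D=\lceil2^{j\theta/L}\rceil$ and $m=\lceil2^{j(1-\theta)}\rceil$. Let type $j$ hold a limiting share of the routes proportional to $2^{j(2-\gamma_0)}$. Summing geometric series gives

$$Q_0(N)\asymp N^{2-\gamma_0},\qquad F(D)=O(D^{1-\gamma_d}),\qquad Q_L(N)\asymp N^{(2-\gamma_0)/(1-\theta)}.\qquad\square$$

On the square lattice, (5) holds with $D=4$ for every configuration. In the model of [2–4], a power-law tail at one length therefore forces the same exponent at every length $L<S$. More generally, $\gamma_L=\gamma_0$ whenever $F$ decays faster than every power. The constant in (5) is large, so this does not exclude a drift of the slopes fitted at small $N$. A true $L$-dependence, however, requires hubs with many neighbours. The detours of section 2 create such hubs.

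## 4. Segment distributions

By (4), station loads grow as $e^{\beta_0t}$ and link loads as $e^{\beta_1t}$. The flux (3) then changes at the exponential rate

$$\beta_L=L\beta_1-(L-1)\beta_0=\beta_0\Big(1-\frac{L}{L_c}\Big),\qquad L_c=\frac{\beta_0}{\beta_0-\beta_1}.\tag{8}$$

Here $1/L_c$ is the probability that a kept stop is followed by a detour. The sign of $\beta_L$ decides the form of the distribution.

Below, $C$ denotes large constants that may change from line to line. They depend only on the initial network, on lower bounds for $c$ and $\varepsilon$, and, when $\beta_L>0$, on $\beta_L$.

**Theorem 2.** *Consider the model of section 2, or any Markov process that adds routes of at most $S$ stations with the rates (4).*

*(i) If $L<L_c$, then*

$$C^{-1}N^{-1/\beta_L}\le\frac{\mathbb E H_t(L,N)}{\mathbb E R_t}\le C\,N^{-1/\beta_L}.\tag{9}$$

*(ii) If $L\ge L_c$, put $\psi=\sqrt N+|\beta_L|N$. Then*

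$$e^{-C\psi}\le\frac{\mathbb E H_t(L,N)}{\mathbb E R_t}\le C\,e^{-\psi/C}.\tag{10}$$

*The upper bounds hold for all $t$ and $N\ge1$. The lower bounds hold for $N\le e^{\beta_Lt}/C$ in (i), and for $t\ge C\psi$ in (ii). For a general process, $C$ may also depend on $S$.*

Call a network *zoned* if its stations are divided into $S$ zones and every route has $S$ stops, the $i$-th lying in zone $i$. A single line is zoned, and growth preserves this property. In this case we obtain (1) with an exact asymptotic form.

**Theorem 3.** *Let the model of section 2 start from a zoned network. Then $P(L,N)/R$ converges almost surely to a constant $p_L(N)$. For $L<L_c$,*

$$\lim_{N\to\infty}N^{\gamma_L}p_L(N)=A_L\in(0,\infty),\qquad\gamma_L=1+1/\beta_L.\tag{11}$$

*For $L\ge L_c$, the sum $\sum_{M\ge N}p_L(M)$ obeys the bounds (10) for all $N$.*

Equations (8) and (11) give (2).

The growth rate (8) alone does not prove these statements. The denominator of (3) has large fluctuations, and a segment can first be serviced when its stations are already hubs. Either effect might dominate the tail. Two lemmas exclude this: the flux cannot run far ahead of the load, and once the load is large the flux evolves almost deterministically.

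Fix $L$ and put

$$\beta=\beta_L,\qquad b=(L+1)2^L,\qquad\lambda=\frac{c}{4b},\qquad G(u)=\int_0^ue^{\beta v}\,dv .$$

Let $\tau_\sigma$ be the *birth time* of the segment $\sigma$, at which it is first serviced.

**Lemma 1.** *For each path, $\exp(\lambda\Phi_\sigma-N_\sigma)$ is a supermartingale. Moreover,*

$$\mathbb E\sum_{\sigma:\,\tau_\sigma\le s}e^{\lambda\Phi_\sigma(\tau_\sigma)}\le Ce^s.\tag{12}$$

*Proof.* For $L=0$, read "station" for "link" throughout this proof. Write $n_j=n_{x_{j-1}x_j}$ and $k_j=k_{x_j}$. For each position $i$,

$$\Phi_\sigma=n_i\prod_{j<i}\frac{n_j}{k_j}\prod_{j>i}\frac{n_j}{k_{j-1}}.$$

The loads of the links entering a station $x$ sum to at most $k_x$, and so do the loads of the links leaving it. Hence the paths with a given link $e$ in a given position have total flux at most $n_e$. In particular,

$$\Phi_\sigma\le n_e\ \text{ for every link } e \text{ of }\sigma,\qquad\sum_\sigma\Phi_\sigma\le SR.\tag{13}$$

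A path created by a new route contains a new link, of load one. Such paths therefore have flux at most $1$ each, and at most $S^2$ in total.

A new route multiplies the flux of an existing path by at most $\prod'_e(1+1/n_e)$, where the prime restricts to the links of the path that the route uses. The flux thus increases by at most

$$J=2^L\Phi\,{\sum_e}'\frac1{n_e}.$$

By (13), $J\le b$. By (4), the sum of $J$ over all possible new routes, weighted by their rates, is at most $b\Phi$. Since $\lambda J\le1/4$,

$$\sum_{\text{new routes}}\text{rate}\cdot(e^{\lambda J}-1)\le2\lambda b\,\Phi=\tfrac12c\,\Phi.\tag{14}$$

The relative change of $e^{\lambda\Phi-N}$ in one jump is at most $(e^{\lambda J}-1)-(1-e^{-1})\Delta N$. The load jumps at rate $c\Phi$, and $1-e^{-1}>1/2$. So the drift is negative, which proves the first claim.

For (12), let $V$ be the sum of $e^{\lambda\Phi_\sigma}-1$ over all paths of load zero. A term is removed when its path is serviced. By (14), its drift is at most

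$$\tfrac12c\Phi e^{\lambda\Phi}-c\Phi(e^{\lambda\Phi}-1)=c\Phi-\tfrac12c\Phi e^{\lambda\Phi}.$$

New paths add at most $S^2$ to $V$ per route. By (13), the drift of $V$ is therefore at most

$$2S^2R-\tfrac12\sum_{N_\sigma=0}c\,\Phi_\sigma e^{\lambda\Phi_\sigma}.$$

Integrate this bound, stopping when $R$ reaches a fixed level, and then let that level tend to infinity. Since $V\ge0$,

$$\mathbb E\int_0^s\sum_{N_\sigma=0}c\,\Phi_\sigma e^{\lambda\Phi_\sigma}\,dt\le2V(0)+4S^2R_0e^s.$$

The left side is the mean sum of $e^{\lambda\Phi}$, evaluated just before birth, over the segments born by time $s$ that already existed as paths. Birth increases their flux by at most $b$. Every other segment either belongs to the initial network or is one of at most $S$ per route that are born with flux at most $1$. This proves (12). $\square$

From now on we follow a segment as a function of its age $u=t-\tau_\sigma$. Birth times are stopping times, so (4) continues to hold. Let $u_K$ be the age at which the load reaches $K$, and put

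$$\Lambda(u)=c\int_{u_K}^{u_K+u}\Phi(v)\,dv .$$

**Lemma 2.** *Let $K\ge R_0$ be an integer, and condition on the history up to $u_K<\infty$. With probability at least $1-Ce^{-K/C}$, for all $u\ge0$,*

$$\frac12\le\frac{\Phi(u_K+u)}{\Phi(u_K)\,e^{\beta u}}\le2,\tag{15}$$

$$\tfrac12\Lambda(u)-\tfrac14K\le N(u_K+u)-K\le2\Lambda(u)+\tfrac14K.\tag{16}$$

*Also, $e^{-\beta u}\Phi(u)$ converges almost surely to a finite positive limit.*

*Proof.* By (4), each counter in (3) is a Yule process of rate $a=\beta_0$ or $a=\beta_1$. If such a process starts from $m$, its value times $e^{-au}$ is a uniformly integrable martingale whose limit has the gamma law of shape $m$ and scale one [13]. This gives the last claim.

Apply Doob's inequality to exponentials of this martingale, using the generating function $(1-s)^{-m}$ of its limit. For $0<\delta<1$, the martingale leaves $[(1-\delta)m,(1+\delta)m]$ with probability at most $2e^{-\delta^2m/4}$. At age $u_K$ every counter is at least $K$. Taking $\delta=1/(8L+4)$ and a union bound over the at most $2L+1$ factors in (3) gives (15). No independence is needed.

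Let $\Delta N=N(u_K+u)-K$. Since $e-1<2$ and $1-e^{-1}>1/2$, both $e^{\Delta N-2\Lambda}$ and $e^{\Lambda/2-\Delta N}$ are supermartingales starting from one. Each ever exceeds $e^{K/4}$ with probability at most $e^{-K/4}$. This gives (16). $\square$

*Proof of Theorem 2, upper bounds.* Condition on the history up to the birth of a segment. By Lemma 1,

$$\Pr\big(u_K<\infty,\ \Phi(u_K)>2K/\lambda\big)\le e^{\lambda\Phi(0)-K}.$$

If instead $\Phi(u_K)\le2K/\lambda$ and (15), (16) hold, then $\Lambda(u)\le16bK\,G(u)$. It follows that

$$N(u)\le N(u_K+u)\le K g(u),\qquad g(u)=2+32b\,G(u).$$

The bound $N(u)\le Kg(u)$ is also true if $u_K=\infty$. Thus $W^*=\sup_uN(u)/g(u)$ satisfies

$$\Pr(W^*\ge K\mid\text{history up to birth})\le C\,e^{\lambda\Phi(0)-K/C}.\tag{17}$$

After enlarging $C$, this holds for all real $K\ge0$.

Sort the segments present at time $t$ by the integer part $j$ of their age. Equations (12) and (17) give

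$$\mathbb EH_t(L,N)\le Ce^t\sum_{j\ge0}\exp\Big(-j-\frac{N}{C\,g(j+1)}\Big).$$

If $\beta>0$, then $g(j+1)\le Ce^{\beta j}$. Shifting $j$ by $\beta^{-1}\ln N$ shows that the sum is at most $CN^{-1/\beta}$.

If $\beta\le0$, then $|\beta|\le L$ and $g(j+1)\le C\min(j+1,1/|\beta|)$, where $1/0=\infty$. Therefore

$$\frac{N}{g(j+1)}\ge\frac1C\Big(\frac{N}{j+1}+|\beta|N\Big).$$

We also have $(j+1)/2+N/(C(j+1))\ge\sqrt{2N/C}$. Each term of the sum is thus at most $Ce^{-j/2-\psi/C}$, which proves the upper bound in (10).

*Lower bounds.* Consider a segment born with new stations only. Its load and all its counters start at one. While they all equal $j$, its flux is $j$. Routes then cover the whole segment at rate $cj$ and touch it at rate at most $(L+1)j$. So, with probability at least $c_0=c/(2L+2)$, the next route to touch it arrives within unit time and covers it.

With probability at least $c_0^K$ we therefore have $u_K\le K$ and $\Phi(u_K)=K$. Choose $K_0$ so that the probability in Lemma 2 is at least $1/2$ for $K\ge K_0$. When (15) and (16) also hold,

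$$N(K+u)\ge\tfrac12\Lambda(u)\ge\tfrac14cK\,G(u).$$

By (4), the mean number of segments born with new stations only by time $s$ is at least $\varepsilon R_0(e^s-1)$. Taking $s=t-K-u$, we obtain

$$\frac{\mathbb EH_t(L,N)}{\mathbb ER_t}\ge\frac\varepsilon4\,c_0^K\,e^{-K-u}\quad\text{if } N\le\tfrac14cK\,G(u)\text{ and } t\ge K+u+1.\tag{18}$$

For $\beta>0$, choose $K=K_0$ and $e^{\beta u}=1+4N/c$. For $\beta\le0$, choose $u=K=K_0+\lceil8\psi/c\rceil$ and use $G(K)\ge\frac12\min(K,1/|\beta|)$. In both cases $N\le cKG(u)/4$, and (18) gives the stated bound. $\square$

*Proof of Theorem 3, existence of the limit.* Restrict all routes to a window of $L+1$ consecutive zones. By stationarity of $\xi$, the following analysis is the same for each of the $S-L$ windows. Call the connected components of the restricted network *clusters*.

A cluster with $m$ routes receives the guide with probability $m/R$, and the course of the guide inside it depends on that cluster alone. With probability $\varepsilon$ the new route founds a new cluster. Otherwise it joins the cluster of its guide. Clusters never merge. Every newly founded cluster therefore evolves as a copy of one Markov chain $\mathcal C(t)$, whose number of routes is a Yule process of rate $1-\varepsilon$.

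Let $\kappa$ be a state of this chain, taken up to relabelling of stations, with $|\kappa|$ routes. Let $w(\kappa',\kappa)$ be the transition rates. Let $U_\kappa$ count the clusters in state $\kappa$, leaving out those of the initial network. When a route is added, $U_\kappa$ changes by at most one, with conditional mean

$$h_R-\frac{aU_\kappa}{R},\qquad a=(1-\varepsilon)|\kappa|,\qquad h_R=\varepsilon\mathbf 1_{|\kappa|=1}+\sum_{|\kappa'|=|\kappa|-1}w(\kappa',\kappa)\frac{U_{\kappa'}}R .$$

We argue by induction on $|\kappa|$, so we may assume that $h_R$ tends almost surely to a constant $h$. The martingale part $M_R$ of $U_\kappa$ has bounded increments and is $o(R)$ almost surely. The remainder $r_R=U_\kappa-M_R-hR/(1+a)$ satisfies $r_{R+1}=(1-a/R)r_R+o(1)$, and so it is $o(R)$ too. Hence $U_\kappa/R\to z_\kappa=h/(1+a)$.

This recursion for $z_\kappa$ is the Laplace transform, at argument one, of the master equation for $\mathcal C$. Thus

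$$z_\kappa=\varepsilon\int_0^\infty e^{-t}\Pr(\mathcal C(t)=\kappa)\,dt,\qquad\sum_\kappa|\kappa|z_\kappa=\varepsilon\int_0^\infty e^{-\varepsilon t}\,dt=1.\tag{19}$$

By the second identity, the initial clusters and the very large ones together hold an arbitrarily small share of the routes. A cluster has no more segments of length $L$ than routes. So $P(L,N)/R$ and $H(L,N)/R$ converge almost surely to the corresponding sums over $\kappa$, and $\sum_NNp_L(N)=S-L$.

Since $H\le SR$ and $e^{-t}R_t$ is uniformly integrable, the ratio in (10) has the same limit as $H/R$. This settles the case $L\ge L_c$.

*The power law.* Let $\beta>0$. For a quantity $f_\sigma$ attached to each segment that ever appears in $\mathcal C$, define

$$\langle f\rangle=\varepsilon\,\mathbb E\sum_{\sigma}e^{-\tau_\sigma}f_\sigma ,$$

with $\tau_\sigma$ measured from the founding of the cluster. By (19),

$$p_L(N)=(S-L)\,\big\langle e^{-u_N}-e^{-u_{N+1}}\big\rangle.\tag{20}$$

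Clusters are founded at mean rate $\varepsilon R_0e^t$. The left side of (12) is therefore at least $\varepsilon R_0\,\mathbb E\sum_{\sigma\in\mathcal C}(e^{s-\tau_\sigma}-1)_+\,e^{\lambda\Phi(0)}$. Dividing by $e^s$ and letting $s\to\infty$ gives $\langle e^{\lambda\Phi(0)}\rangle<\infty$. So $\langle\cdot\rangle$ is integration against a finite nonzero measure, and by (17) all moments of $W^*$ under it are finite.

A counting process whose integrated rate diverges is a unit Poisson process run with that integrated rate as its clock [14]. By the last claim of Lemma 2 and the law of large numbers, almost surely

$$e^{-\beta u}N(u)\to W\in(0,\infty),\qquad c\,\Phi(u)/N(u)\to\beta .\tag{21}$$

Moreover, $\eta_N=c\int_{u_N}^{u_{N+1}}\Phi\,du$ is a unit exponential variable, independent of the history up to $u_N$. Put

$$X_N=N^{1/\beta}e^{-u_N},\qquad Y_N=N\big(1-e^{-(u_{N+1}-u_N)}\big).$$

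Then (20) reads $N^{1+1/\beta}p_L(N)=(S-L)\langle X_NY_N\rangle$. By (21), almost surely $X_N\to W^{1/\beta}$, $u_{N+1}-u_N\to0$ and $Y_N/\eta_N\to1/\beta$.

To pass to the limit we bound moments uniformly in $N$. First, $X_N\le(CW^*)^{1/\beta}$. For $Y_N$, apply Lemma 2 with $K=\lfloor N/2\rfloor$ and $N$ large. Outside a set of measure $Ce^{-N/C}$, inequality (16) gives $\Lambda(u_N-u_K)\ge N/8$. Then (15) gives, for all $u\ge u_N$,

$$c\,\Phi(u)\ge\tfrac12c\,\Phi(u_K)e^{\beta(u_N-u_K)}\ge\tfrac14\beta\,\Lambda(u_N-u_K)\ge\beta N/32 .$$

Hence $Y_N\le32\eta_N/\beta$ outside that set, while $Y_N\le N$ on it. Every moment of $X_N$ and of $Y_N$ is thus bounded uniformly in $N$.

It follows that $X_N(Y_N-\eta_N/\beta)$, which tends to zero in measure, also tends to zero in mean. Finally, $\langle X_N\eta_N\rangle=\langle X_N\rangle\to\langle W^{1/\beta}\rangle$. This proves (11), with

$$A_L=\frac{S-L}{\beta_L}\,\big\langle W^{1/\beta_L}\big\rangle.\qquad\square$$

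For $L=0$ and $L=1$ the load is itself a Yule process. Equation (20) and the normalization of $p_L$ then give Simon's law [5],

$$p_L(N)=(S-L)\,\frac{1-\beta_L}{\beta_L}\,\mathrm B\big(N,1+1/\beta_L\big),$$

where $\mathrm B$ is the beta function.

The model also gives a power law for the neighbourhood size $Z_1$ of [1], the number of stations that can be reached without a change. Take a zoned network with $S\ge2$. We have $d_x\le Z_1\le Sk_x$. Each route that joins $x$ brings it a new neighbour with conditional probability at least $1/L_c$. A station therefore reaches load $K$ with fewer than $K/(2L_c)$ neighbours only with probability exponentially small in $K$. By (9), the mean integrated distributions of $d_x$ and $Z_1$ in the large network both decay with exponent $\gamma_0-1$. These are the hubs required by Theorem 1.

## 5. Conclusions and outlook

The law (1), proposed in [1] on the basis of fits, holds asymptotically in a network whose routes follow existing traffic and make random detours. Its exponents obey (2) and depend on the statistics of the detours only through $\beta_0$ and $\beta_1$.

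The power law ends at a sharp length $L_c$. If $L_c$ is an integer, the logarithm of the tail at $L=L_c$ is of order $-\sqrt N$. For $L>L_c$ the decay is exponential, and by (10) its scale diverges as $(L-L_c)^{-1}$ when $L_c$ approaches $L$. This provides a mechanism for the crossover reported in [4].

Theorem 1 says where such behaviour can occur. According to the fits in [3], the number of neighbours has a power-law tail in Los Angeles and Rome, the two cities named in [4] for the crossover. It has an exponential tail in Berlin and Düsseldorf. If that tail persists, the drift of $\gamma_L$ found for these two cities cannot be asymptotic.

We do not claim a quantitative fit to any city. The values of $1/(\gamma_L-1)$ in [1] tend to decrease with $L$, but the first step is larger than the later ones, whereas (2) requires equal steps. Those fits cover few values of $N$, and a test of (2) needs larger networks. The model also imposes no planarity on the links and gives the guide no memory. It remains open how either feature changes the critical length.
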